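\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{coroa}{Corollary A}
\newtheorem*{corob}{Corollary B}
\newtheorem*{coroc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cliff}{Cliff}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\str}{\mathcal{O}}
\newcommand{\PE}{{\mathbb{P}(\mathcal{E})}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}{\mathfrak{b}}
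\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{A necessary and sufficient condition for the normality of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The aim of this paper is to decide when the secant variety of a smooth projective variety is normal. For 3-very ample embeddings in characteristic zero, Ullery \cite{U} found a sufficient condition, which asks for the surjectivity of infinitely many maps at each point. We show that her condition is also necessary in dimension at most three, and in every dimension if the embedding separates 2-jets. In this range it amounts to projective normality together with a single quadratic condition. Our criterion holds in all characteristics, and it extends beyond the 3-very ample case.

Let
$$X\subset \P(V)=\P^r$$
be a smooth, irreducible, nondegenerate projective variety of dimension $n\geq 1$ over an algebraically closed field $\kk$. Put $\L=\str_X(1)$, so that $V\subseteq H^0(\L)$. A secant line is the span $\langle\xi\rangle$ of a length two subscheme $\xi\subset X$. The secant variety $\Sigma=\Sigma(X)$ is the union of these lines.

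The normality of $\Sigma$ was asserted under mild hypotheses by Vermeire \cite{V1}, \cite{V2}, but the argument was flawed (see the introduction to \cite{U}). After Ullery's work, Chou and Song \cite{CS} showed that $\Sigma$ is Du Bois for sufficiently positive $\L$. Normality and projective normality were then proved for higher secant varieties of curves by Ein, Niu and Park \cite{ENP}, and of surfaces by Choi, Lacini, Park and Sheridan \cite{CLPS}. Effective results for adjoint bundles appear in \cite{CP} and \cite{La}. These papers deduce normality from positivity. Here we look for the exact dividing line.

We begin with three consequences of the main theorem. For curves the answer is complete, since $\Sigma=\P^r$ when $r\leq 3$.

\begin{coroa}
Let $X\subset\P^r$ be a smooth nondegenerate curve in characteristic zero, with $r\geq 4$. Then $\Sigma$ is normal if and only if $X$ is linearly normal, no plane contains a length four subscheme of $X$, and $\L(-2x)$ is normally generated for every $x\in X$.
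\end{coroa}

Ullery proved that a canonical curve of Clifford index at least three has a normal secant variety, and asked about plane sextics \cite[Corollary B and Question 3.1]{U}. Her bound turns out to be exact.

\begin{corob}
Let $X$ be a canonically embedded curve of genus $g\geq 5$ in characteristic zero. Then $\Sigma$ is normal if and only if $\Cliff(X)\geq 3$. In particular, the secant variety of the canonical model of a smooth plane sextic is never normal.
\end{corob}

For the $d$-th Veronese re-embedding of a hypersurface of degree $e$, Chou and Song obtained normality when $d\geq 3$ and $e\leq 2d-3$ \cite[Example 4.1]{CS}. We find the optimal bound for all complete intersections.

\begin{coroc}
Let $Y\subset\P^m$ be a smooth complete intersection of positive dimension and of type $(e_1,\dots,e_c)$, in any characteristic, and let $d\geq 2$. Then $\Sigma(v_d(Y))$ is normal if and only if $e_i\leq 2d-1$ for all $i$.
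\end{coroc}

The general statement requires some terminology. The embedding is \newword{$k$-very ample} if $V\to H^0(\L\otimes\str_Z)$ is onto for every subscheme $Z\subset X$ of length at most $k+1$. It is \newword{2-jet ample} if it is 2-very ample and $V\to H^0(\L\otimes\str_X/m_x^3)$ is onto for every $x\in X$. For example, any product of two very ample line bundles gives a 2-jet ample embedding. Let
$$N_x=V\cap H^0(\L\otimes m_x^2)$$
be the space of linear forms vanishing on the embedded tangent space at $x$, and consider the multiplication maps
$$\mu_{x,j}:\Sym^jN_x\longrightarrow H^0(\L^{j}\otimes m_x^{2j}),\qquad j\geq 1.$$
Ullery's theorem \cite[Theorem D]{U} says that, in characteristic zero, $\Sigma$ is normal if $V=H^0(\L)$ is 3-very ample and every $\mu_{x,j}$ is surjective. Finally, let $\PE$ be the smooth variety of pairs $(\xi,p)$ with $p\in\langle\xi\rangle$, and let $t:\PE\to\Sigma$ be the projection.

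\begin{thmd}
Suppose that the embedding $X\subset\P^r$ is 2-jet ample, or that it is 3-very ample and $n\leq 3$. Then $t_*\str_\PE=\str_\Sigma$ if and only if the following hold:
\begin{enumerate}[\rm(1)]
\item $X$ is projectively normal;
\item $\mu_{x,2}$ is surjective for every $x\in X$;
\item any two distinct secant lines that meet outside $X$ lie in the plane of a conic contained in $X$.
\end{enumerate}
Thus these conditions imply that $\Sigma$ is normal, and they are equivalent to normality when $t$ is birational. Moreover, {\rm(1)} and {\rm(2)} together are equivalent to the surjectivity of all the maps $\mu_{x,j}$.
\end{thmd}

If the embedding is 3-very ample, then $t$ is birational and (3) is vacuous. For the 3-very ample embeddings covered by the theorem, we therefore have
$$\Sigma\text{ is normal}\iff\text{Ullery's condition holds}\iff\text{(1) and (2) hold}.$$
We do not settle these equivalences for 3-very ample embeddings of dimension $n\geq4$ that fail to separate 2-jets. Sufficiency of Ullery's condition, however, holds in much greater generality.

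\begin{thme}
Let $X\subset\P^r$ be any smooth variety, and let $x\in X$ be a point such that every trisecant line through $x$ is contained in $X$. If $\mu_{x,j}$ is surjective for all $j\geq 1$, then $\str_{\Sigma,x}=(t_*\str_\PE)_x$. In particular, $\Sigma$ is normal at $x$.
\end{thme}

With Lemma \ref{terracini}, this gives all of Ullery's theorem in every characteristic.

The use of formal functions along the fibers of $t$ comes from \cite{U}. To obtain a converse, one has to construct formal functions with prescribed leading terms, even though the cohomology groups containing the obstructions need not vanish. We do this by expanding functions along the secant lines and correcting the coefficients one at a time. The reduction to $\mu_{x,2}$ comes from the syzygies of the second fundamental form.

\section{The geometry of the secant bundle}

We use the secant bundle of Bertram \cite{B} and Vermeire \cite{V1}. The Hilbert scheme $X^{[2]}$ is smooth and irreducible. It carries a rank two bundle $\mathcal{E}$ with fibers $H^0(\L\otimes\str_\xi)$, whose projectivization is the variety $\PE$ above. The universal subscheme is a divisor
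$$\Phi=\{(\xi,u):u\in\xi\}\subset\PE .$$
It is the blowup of $X\times X$ along the diagonal $\Delta$, and we write $E\subset\Phi$ for the exceptional divisor. The first projection $\Phi\to X$ is $t|_\Phi$. The second, which we call $\rho$, gives the point of $\xi$ residual to $u$. The fiber of $t|_\Phi$ over $x$ is the blowup $b_x:F_x\to X$ at $x$, with exceptional divisor $E_x$. If the embedding is 2-very ample, then $\langle\xi\rangle\cap X=\xi$ for all $\xi$, so $t^{-1}(X)=\Phi$ as sets.

The first lemma is a form of Terracini's lemma; compare \cite[Lemma 1.4]{B} and the Embedding Theorem of \cite{CLPS}. We include a proof valid in any characteristic.

\begin{lem}\label{terracini}
Let $(\xi,p)\in\PE$ with $p\notin X$. Then $t$ is unramified at $(\xi,p)$ if and only if $V\to H^0(\L\otimes\str_X/\I_\xi^2)$ is surjective. If it is ramified, then some subscheme of length at most four with the same support as $\xi$ fails to impose independent conditions on $V$. If the embedding is 3-very ample, then $t$ is an isomorphism over $\Sigma\setminus X$.
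\end{lem}

\begin{proof}
The point $p$ is given by a functional $\lambda$ on $H^0(\L\otimes\str_\xi)$. Since $p\notin\xi$, its kernel contains no nonzero submodule. As $\I_\xi/\I_\xi^2$ is free over $\str_\xi$, the pairing
\begin{equation}\label{pairing}
\Hom(\I_\xi,\str_\xi)\times H^0(\L\otimes\I_\xi/\I_\xi^2)\to\kk,\qquad(\nu,f)\mapsto\lambda(\nu(f))
\end{equation}
is perfect. The first factor is $T_\xi X^{[2]}$. If $f\in V$ vanishes on $\xi$, then $\lambda(\nu(f))$ is, up to sign, the derivative of $t^*f$ along any tangent vector at $(\xi,p)$ lying over $\nu$. These $f$ cut out the line $\langle\xi\rangle$, onto which $t$ maps the fiber over $\xi$ isomorphically. So $dt$ is injective exactly when they span $H^0(\L\otimes\I_\xi/\I_\xi^2)$. This is the first assertion.

If they do not span, choose $\nu\neq0$ orthogonal to all of them, and define $Z$ by $\I_Z=\ker\nu$. Then $Z$ has length at most four, and $\lambda\circ\nu$ is a nonzero functional on $H^0(\L\otimes\I_\xi/\I_Z)$ that kills every such $f$. Hence $V\to H^0(\L\otimes\str_Z)$ is not onto.

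Finally, suppose that $\xi\neq\eta$ span lines through $p\notin X$. Then $\xi\cup\eta$ is either collinear of length at least three, or coplanar of length four. So in the 3-very ample case the proper map $t$ is injective and unramified over $\Sigma\setminus X$.
\end{proof}

Now fix $x\in X$, and put $S=\str_{\P^r,x}$ and $B=\str_{X,x}=S/I$. Let $\widehat S$ be the $I$-adic completion of $S$. The base change $\Phi_S$ of $\Phi$ to $\Spec S$ is the blowup of $\Spec B\times X$ along $\Delta$. For an open set $U\subseteq X$, define
$$\R(U)=\varprojlim_i H^0\big(\Phi_S\cap\rho^{-1}(U),\ \str_\PE/\I_\Phi^i\big).$$
This ring is complete with respect to the ideals $\R^j(U)$ of functions vanishing to order at least $j$ along $\Phi$. We also set
$$A_j(U)=H^0\big(\Spec B\times U,\ \I_\Delta^{2j}\otimes(\str\boxtimes\L^j)\big)\subseteq B\otimes H^0(U,\L^j).$$
When $U=X$ we write simply $\R$, $\R^j$ and $A_j$. Pulling back by $t$ gives a map $\widehat S\to\R$ that sends $I^j$ into $\R^j$.

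Let $J_j$ be the stalk at $x$ of the bundle of principal parts of $\L^j$ of order $2j-1$. It is a free $B$-module with fiber $H^0(\L^j\otimes\str_X/m_x^{2j})$. If $x\in U$, then
$$A_j(U)=\ker\big(B\otimes H^0(U,\L^j)\to J_j\big).$$
The map $B\otimes V\to J_1$ is onto, so its kernel $\N$ is free with fiber $N_x$. We write $V^j$ for the image of $\Sym^jV$ in $H^0(\L^j)$.

The next lemma refines Ullery's computation of the conormal bundle of $F_x$.

\begin{lem}\label{expand}
There are ring homomorphisms
$$\R(U)\to\prod_{j\geq0}B\otimes H^0(U,\L^j),\qquad f\mapsto(f_j),$$
compatible with restriction, with the following properties.
\begin{enumerate}[\rm(a)]
\item We have $f\in\R^j(U)$ if and only if $f_0=\dots=f_{j-1}=0$, and in that case $f_j\in A_j(U)$. If $U$ is affine, the resulting map $\R^j(U)\to A_j(U)$ is onto.
\item If $x\in U$, $f\in\R(U)$, and $f_j\in B\otimes H^0(X,\L^j)$ for all $j$, then $f$ extends to an element of $\R$.
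\item If $g\in\widehat S$, then $g_j\in B\otimes V^j$ for all $j$. The term $g_0$ is the class of $g$ in $B$, and $g\mapsto g_1$ induces an isomorphism $I/I^2\cong\N$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $s\in V$ with $s(x)\neq0$. We work over the open subset of $\Phi$ where $s(u)\neq0$, and localize at the end. Let $\hat u\in V^*$ be the vector over $u$ with $s(\hat u)=1$. A point of the total space of $\rho^*\L^{-1}$ consists of $(\xi,u)\in\Phi$ and a vector $v\in V^*$ in the line over $y=\rho(\xi,u)$. Near the zero section, define a morphism to $\PE$ by
$$\psi(\xi,u,v)=(\xi,[\hat u+v]).$$
On the zero section it is the identity of $\Phi$. We let $f_j$ be the part of $\psi^*f$ that is homogeneous of degree $j$ in $v$.

Away from $E$, the map $\Phi\to X^{[2]}$ is \'etale, and $\psi$ identifies each fiber with $\langle u,y\rangle\setminus\{y\}$. Hence $\psi$ is an isomorphism between the two formal neighborhoods of $\Phi\setminus E$.

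Near a point of $E$, choose an affine linear function $w$ on $\{s\neq0\}$ that is a coordinate on $\langle\xi\rangle$. Then $w(y)-w(u)$ is a local equation for $E$ in $\Phi$. A local equation for $\Phi$ in $\PE$ is the characteristic polynomial of $w$ on $\str_\xi$, evaluated at $w(p)$. If we write $v=\sigma\hat y$, its pullback under $\psi$ is
$$\big(w(p)-w(u)\big)\big(w(p)-w(y)\big)=-\frac{\sigma}{(1+\sigma)^2}\big(w(y)-w(u)\big)^2.$$
Therefore $\psi^*$ maps $\I_\Phi^j/\I_\Phi^{j+1}$ isomorphically onto the subsheaf $\rho^*\L^j(-2jE)$ of $\rho^*\L^j$. Under the blowup map, $\str(-2jE)$ has direct image $\I_\Delta^{2j}$ and no higher direct images. So the sections of $\I_\Phi^j/\I_\Phi^{j+1}$ on $\Phi_S\cap\rho^{-1}(U)$ form $A_j(U)$, and for affine $U$ all these sheaves have vanishing $H^1$ there. This proves (a).

In (b), the series $(f_j)$ defines a formal function along $\Phi_S\setminus E$, because $\psi$ is a formal isomorphism there. It agrees with $f$ where both are defined. Since $x\in U$, the set $\rho^{-1}(U)$ contains $E\cap\Phi_S$, so the two functions glue to an element of $\R$.

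For $g\in S$, the term $g_j$ is the restriction of the degree $j$ part of the Taylor expansion of $g(\hat u+v)$ in $v\in V^*$. It thus comes from $B\otimes\Sym^jV$. The same holds for $g\in\widehat S$, since $g_j$ depends only on $g$ modulo $I^{j+1}$. For $g\in I$ we have $g_1=dg$, and the last claim in (c) is the usual identification of the conormal module with $\ker(B\otimes V\to J_1)$.
\end{proof}

It remains to compare $\R$ with $M=(t_*\str_\PE)_x$. The ring $M$ is a normal domain, finite over $S$, and the image of $S$ in it is $\str_{\Sigma,x}$. Put $\widehat M=M\otimes_S\widehat S$.

\begin{lem}\label{compare}
The natural map $\widehat M\to\R$ is injective if $t^{-1}(x)$ is connected. It is bijective if the embedding is 2-very ample.
\end{lem}

\begin{proof}
In the 2-very ample case, $I\cdot\str_\PE$ and $\I_\Phi$ have the same radical, so the theorem on formal functions applies.

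The first statement is a case of Zariski's subspace theorem, and we recall the argument. If $t^{-1}(x)$ is connected, then $M$ is local. It is normal and essentially of finite type over $\kk$, so its completion $M^*$ at the maximal ideal is a domain, which contains $\widehat M$. Let $\str$ be the local ring of $\PE$ at a closed point of $F_x$, with completion $\str^*$ and fraction field $K$. The map $\widehat M\to\str^*$ factors through $\R$, so it suffices to show that $M^*\to\str^*$ is injective.

Let $\str'$ be the localization of $\str\otimes_MM^*$ at the point lying over the chosen one. It is a noetherian local ring with completion $\str^*$, so $\str\subseteq\str'\subseteq\str^*$. The nonzero ring $\str'\otimes_\str K$ is a localization of $K\otimes_MM^*$, hence is flat over the domain $M^*$. Thus $M^*$ injects into it, and so into $\str'$.
\end{proof}

\section{Proof of the main theorem}

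We keep the notation of the previous section, and start with sufficiency along $X$.

\begin{proof}[Proof of Theorem E]
If $(\xi,x)\in t^{-1}(x)$ and $x\notin\xi$, then $\langle\xi\rangle$ is trisecant and so lies in $X$. Moving $\xi$ inside this line joins $(\xi,x)$ to $F_x$. Hence $t^{-1}(x)$ is connected.

By hypothesis, the complex of finite free $B$-modules
$$\Sym^j\N\to B\otimes H^0(\L^j)\to J_j$$
is exact after tensoring with the residue field. So the middle term is the direct sum of a submodule of the image of the first map and a submodule on which the second map is injective. Thus the complex is exact, that is, $\Sym^j\N\to A_j$ is onto. By Lemma \ref{expand}, this map factors as
$$I^j/I^{j+1}\to\R^j/\R^{j+1}\hookrightarrow A_j.$$
Hence $\widehat S\to\R$ is surjective on associated graded rings, and so is surjective. By Lemma \ref{compare}, $\widehat S\to\widehat M$ is onto. By faithful flatness, so is $S\to M$.
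\end{proof}

The converse uses the following condition on jets at $x$:
\begin{equation}\label{jets}
V^j\to H^0(\L^j\otimes\str_X/m_x^{2j})\ \text{ is surjective for all }j\geq1.
\end{equation}

\begin{lem}\label{necessary}
Suppose that the embedding is 2-very ample and satisfies \eqref{jets}. If $S\to M$ is surjective, then $X$ is projectively normal and $\mu_{x,2}$ is surjective.
\end{lem}

\begin{proof}
By Nakayama's lemma, $B\otimes V^i\to J_i$ is onto. So for every open $U\ni x$ we have
\begin{equation}\label{decomp}
B\otimes H^0(U,\L^i)=B\otimes V^i+A_i(U).
\end{equation}
Also, $0\to A_i\to B\otimes H^0(\L^i)\to J_i\to0$ is split exact, so $A_i$ has fiber $H^0(\L^i\otimes m_x^{2i})$.

We claim that every $a\in A_j$ is the term $f_j$ of some $f\in\R^j$. Take an affine $U\ni x$. By Lemma \ref{expand}(a) there is $f\in\R^j(U)$ with $f_j=a$. Suppose that $i>j$ and that $f_l\in B\otimes H^0(X,\L^l)$ for all $l<i$. By \eqref{decomp}, we can write $f_i=b+c$ with $b\in B\otimes V^i$ and $c\in A_i(U)$. Subtract from $f$ an element of $\R^i(U)$ whose $i$-th term is $c$. This replaces $f_i$ by $b$ and leaves the earlier terms unchanged. The successive corrections converge in $\R(U)$, and the limit extends to an element of $\R^j$ by Lemma \ref{expand}(b). This proves the claim.

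By Lemma \ref{compare} and the hypothesis, $f$ is the image of some $g\in\widehat S$. Lemma \ref{expand}(c) gives $a=g_j\in B\otimes V^j$. Hence $A_j\subseteq B\otimes V^j$, and \eqref{decomp} with $U=X$ shows that $V^j=H^0(\L^j)$. So $X$ is projectively normal.

Now take $j=2$. Then $g_0=g_1=0$, so $g\in I^2\widehat S$ by Lemma \ref{expand}(c). Therefore $a=g_2$ lies in the image of $\Sym^2\N$. Passing to fibers shows that $\mu_{x,2}$ is onto.
\end{proof}

Next we verify \eqref{jets}, and show that $\mu_{x,2}$ controls the higher maps. Write $N=N_x$ and
$$T=\bigoplus_dm_x^d/m_x^{d+1}=\kk[a_1,\dots,a_n].$$
Trivialize $\L$ near $x$ by a section $s\in V$. Taking quadratic terms gives the second fundamental form $q:N\to T_2$. It induces a ring homomorphism $T\otimes\Sym N\to T$, and we let $K$ be the kernel of $T_1\otimes N\to T_3$.

\begin{lem}\label{syz}
Assume the hypotheses of Theorem D. For $e,f\geq1$, the map
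$$T_e\otimes\Sym^fN\to T_{e+2f}$$
is surjective, with kernel $(T_{e-1}\otimes\Sym^{f-1}N)\cdot K$.
\end{lem}

\begin{proof}
Since $T_1\otimes\ker q\subseteq K$, we may replace $N$ by its image in $T_2$.

Suppose first that $N=T_2$, as happens in the 2-jet ample case. Let $z_{ij}\in N$ correspond to $a_ia_j$. Surjectivity is clear. The kernel is spanned by differences of monomials in the $a_i$ and $z_{ij}$ that are obtained from one another by permuting their $e+2f$ indices. The relation $a_iz_{jl}-a_jz_{il}\in K$ exchanges the index of an $a$ with an index of a $z$. Such exchanges generate all permutations, which settles this case.

Suppose now that the embedding is 3-very ample and $n\leq3$. Let $\lambda\neq0$ be a functional on $T_2$ that kills $N$, and consider the symmetric form $\beta(a,a')=\lambda(aa')$ on $T_1$. Choose local coordinates $w_i/s$ with $w_i\in V$, and use them to identify $\str_X/m_x^3$ with $T/T_{\geq3}$. The ideal $\operatorname{rad}\beta\oplus\ker\lambda\oplus T_{\geq3}$ defines a subscheme of length $\operatorname{rank}\beta+2$. The image of $V$ in its coordinate ring lies in degrees at most one, so this subscheme does not impose independent conditions. Hence $\operatorname{rank}\beta\geq3$. Every pencil of $3\times3$ matrices has a singular member. So either $N=T_2$, or $n=3$ and $N=\ker\lambda$ with $\beta$ nondegenerate.

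In the remaining case $N$ has no base points in $\P^2$, since evaluation at a point gives a form of rank one. Choose a regular sequence of three elements of $N$. The quotient $\overline T$ is Gorenstein with Hilbert function $(1,3,3,1)$. Let $y_1,y_2\in\overline T_2$ be a basis of the image of $N$. The Koszul homology $H_i(N;T)$ equals $H_i(y_1,y_2;\overline T)$. By Gorenstein duality, the map
$$\overline T_1\to\overline T_3\oplus\overline T_3,\qquad \ell\mapsto(-y_2\ell,\,y_1\ell)$$
is onto. It follows that $H_0(N;T)$ vanishes in degrees $\geq3$, and $H_1(N;T)$ in degrees $\geq5$.

These groups compute the generators and relations of the $\Sym N$-module $\bigoplus_{f\geq0}T_{e+2f}$. As $e\geq1$, the module is generated by $T_e$, and its relations are generated by the kernel of $T_e\otimes N\to T_{e+2}$. It remains to see that this kernel is $T_{e-1}\cdot K$. The ring $T/(N)$ has Hilbert function $(1,3,1)$, and it is Gorenstein because $\beta$ is nondegenerate. Its minimal resolution is self-dual, hence has the form
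$$0\to T(-5)\to T(-3)^5\to T(-2)^5\to T.$$
So the syzygies of $N$ are generated by $K$.
\end{proof}

\begin{lem}\label{quadratic}
Under the hypotheses of Theorem D, condition \eqref{jets} holds at every $x\in X$. Moreover, $\mu_{x,j}$ is surjective for all $j$ if and only if $X$ is projectively normal and $\mu_{x,2}$ is surjective.
\end{lem}

\begin{proof}
Write $V=\kk s\oplus\langle w_1,\dots,w_n\rangle\oplus N$, where $w_i$ vanishes at $x$ with linear term $a_i$. Give the three summands weights $0$, $1$ and $2$. Let $W_j^d\subseteq V^j$ be the span of the monomials of degree $j$ and weight at least $d$. Then $W_j^0=V^j$, and $W_j^{2j}$ is the image of $\mu_{x,j}$. Elements of $W^d_j$ vanish to order at least $d$ at $x$, so there are maps
$$\theta_j^d:W_j^d/W_j^{d+1}\to T_d.$$

For $d<2j$ these maps are onto. When $d\leq j$, we use the monomials $s^{j-d}w^\alpha$ with $|\alpha|=d$. When $j<d<2j$, we use the monomials not involving $s$, and apply Lemma \ref{syz} with
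\begin{equation}\label{ef}
e=2j-d,\qquad f=d-j.
\end{equation}
This proves \eqref{jets}. In particular $H^0(\L^j)=V^j+H^0(\L^j\otimes m_x^{2j})$, so the surjectivity of all $\mu_{x,j}$ implies projective normality.

Conversely, assume that $\mu_{x,2}$ is onto, so that $H^0(\L^2\otimes m_x^4)=W_2^4$. Since $\theta_2^3$ is onto, we also have $H^0(\L^2\otimes m_x^3)=W_2^3$. This gives two families of relations:
\begin{align}
sz-q(z)(w_1,\dots,w_n)&\in W_2^3&&\text{for }z\in N,\label{rel1}\\
\textstyle\sum_iw_iz_i&\in W_2^4&&\text{for }\textstyle\sum_ia_i\otimes z_i\in K.\label{rel2}
\end{align}

We claim that $\theta_j^d$ is injective for $d<2j$. By repeated use of \eqref{rel1}, its source is spanned by monomials that do not involve both $s$ and an element of $N$. If $d\leq j$, these are the monomials $s^{j-d}w^\alpha$, and the claim is clear. If $j<d<2j$, they do not involve $s$. The source is then a quotient of $T_e\otimes\Sym^fN$, with $e,f$ as in \eqref{ef}. By \eqref{rel2}, all multiples of $K$ vanish in this quotient, and the claim follows from Lemma \ref{syz}.

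Consequently $V^j\cap H^0(\L^j\otimes m_x^{2j})=W_j^{2j}$. If $X$ is projectively normal, this says that $\mu_{x,j}$ is onto.
\end{proof}

Without 3-very ampleness, $t$ may ramify over points outside $X$. The last lemma shows that the conditions along $X$ control these points as well.

\begin{lem}\label{conic}
Suppose that the embedding is 2-jet ample and that all the maps $\mu_{x,j}$ are surjective. Let $t$ be ramified at $(\xi,p)$, where $p\notin X$. Then $\xi$ lies on a smooth conic $Q\subseteq X$. The pencil
$$\Lambda=\{(\eta,p):\eta\subset Q,\ p\in\langle\eta\rangle\}\cong\P^1$$
is a connected component of $t^{-1}(p)$, and $\widehat\str_{\P^r,p}\to\varprojlim H^0(\str_\PE/\I_\Lambda^i)$ is surjective.
\end{lem}

\begin{proof}
We first find the conic. Choose $x\in\xi$. By 2-very ampleness, the embedded tangent space at $x$ meets $X$ only at $x$. Since $q$ is onto, $N_x$ generates $b_x^*\L(-2E_x)$, and the resulting morphism
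$$\tau:F_x\to\P(N_x)$$
embeds $E_x$. The hypothesis on the $\mu_{x,j}$ implies that $\str_{\P(N_x)}\to\tau_*\str_{F_x}$ is onto. So $\tau$ has connected fibers, and it is unramified at any point that is isolated in its fiber.

By Lemma \ref{terracini}, the map $N_x\to H^0(\L\otimes m_x^2/\I_\xi^2)$ is not onto. Its target is the space of 1-jets of $b_x^*\L(-2E_x)$ at the point $\xi\in F_x$. This is clear if $\xi$ is reduced. If $\I_\xi=(a_1^2,a_2,\dots,a_n)$, the target has basis $a_1^2,a_1^3,a_1a_2,\dots,a_1a_n$, and division by $a_1^2$ gives the identification. Thus $\tau$ is ramified at $\xi$, and so it contracts an irreducible curve $\Gamma$ through that point.

As $\tau$ embeds $E_x$, the scheme $\Gamma\cap E_x$ has length at most one. The curve $Q=b_x(\Gamma)$ has degree $2\,\Gamma\cdot E_x$. Hence $\Gamma\cdot E_x=1$, and $Q$ is a smooth conic containing $\xi$. Let $\Pi$ be its plane, and put $G=N^*_{Q/X}\otimes\L$.

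Next we show that the map
\begin{equation}\label{onto}
\{f\in V:f|_\Pi=0\}\longrightarrow H^0(Q,G)
\end{equation}
is surjective. The bundle $b_x^*\L(-2E_x)$ is trivial on $\Gamma\cong Q$, and
$$N^*_{\Gamma/F_x}\otimes b_x^*\L(-2E_x)=G(-x).$$
At the point $\Gamma\cap E_x$ the differential of $\tau$ has rank $n-1$. So the elements of $N_x$ vanishing on $\Gamma$ generate $N^*_{\Gamma/F_x}$ at that point. This has two consequences. First, $G(-x)$ is generically generated by global sections, so it is a sum of line bundles of nonnegative degree. Second, the fiber of $\tau$ coincides with $\Gamma$ near that point. Every curve in the fiber meets $E_x$, necessarily at the same point. As the fiber is connected, it equals $\Gamma$ as a set.

Since $H^1(\Sym^iN^*_{\Gamma/F_x})=0$ for all $i$, every section of $N^*_{\Gamma/F_x}$ lifts to a formal function along $\Gamma$ that vanishes on $\Gamma$. By the theorem on formal functions, this lift comes from $\widehat\str_{\P(N_x),\tau(\Gamma)}$. Taking its linear term shows that the image of \eqref{onto} contains $H^0(G(-x))$. The image also generates $G$ at $x$, because $\Pi$ meets the embedded tangent space of $X$ at $x$ exactly in the tangent line of $Q$. So \eqref{onto} is surjective.

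Finally, we compute the conormal bundle of $\Lambda$. The restriction of $\PE$ to $Q^{[2]}\subseteq X^{[2]}$ is the flag variety of $\Pi$, and $\Lambda$ is a fiber of its smooth projection to $\Pi$. The universal subscheme over $\Lambda$ is the degree two map $\pi:Q\to\Lambda$ given by projection from $p$. The normal bundle of $Q^{[2]}$ in $X^{[2]}$ restricts to $\pi_*N_{Q/X}$ on $\Lambda$, and the pairing \eqref{pairing} identifies its dual with $\pi_*G$. We obtain an exact sequence
$$0\to\pi_*G\to N^*_{\Lambda/\PE}\to T_p^*\Pi\otimes\str_\Lambda\to0.$$
By the proof of Lemma \ref{terracini}, a linear form vanishing on $\Pi$ induces the section of $\pi_*G$ given by \eqref{onto}. Therefore $T_p^*\P^r\to H^0(N^*_{\Lambda/\PE})$ is onto.

The summands of $G$ have positive degree, so $H^1(\pi_*G\otimes\str_\Lambda(-1))=0$. Hence $N^*_{\Lambda/\PE}$ is a sum of line bundles of nonnegative degree. It follows that the maximal ideal of $p$ generates $\I_\Lambda$ along $\Lambda$, so $\Lambda$ is a connected component of the fiber. It also follows that
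$$\Sym^iT_p^*\P^r\to H^0(\Sym^iN^*_{\Lambda/\PE})=H^0(\I_\Lambda^i/\I_\Lambda^{i+1})$$
is onto for all $i$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem D]
The final statement is contained in Lemma \ref{quadratic}. The equality $t_*\str_\PE=\str_\Sigma$ means that $\str_{\P^r}\to t_*\str_\PE$ is surjective. By Theorem E and Lemmas \ref{necessary} and \ref{quadratic}, this map is surjective at $x\in X$ if and only if $X$ is projectively normal and $\mu_{x,2}$ is onto. If the embedding is 3-very ample, Lemma \ref{terracini} finishes the proof.

Suppose then that the embedding is 2-jet ample and that (1) and (2) hold. Let $p\in\Sigma\setminus X$. By Lemma \ref{conic}, each connected component of $t^{-1}(p)$ is either a point at which $t$ is unramified or a pencil $\Lambda$. In both cases $\widehat\str_{\P^r,p}$ surjects onto the ring of formal functions along the component. So $\str_{\P^r}\to t_*\str_\PE$ is surjective at $p$ exactly when $t^{-1}(p)$ is connected.

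If all these fibers are connected, then each is a point or a pencil, and (3) holds. Conversely, assume (3), and let $(\xi,p)\neq(\eta,p)$ be points of the fiber. The lines $\langle\xi\rangle$ and $\langle\eta\rangle$ meet $X$ exactly in $\xi$ and $\eta$. So they are distinct, and they lie in the plane of a conic $Q\subseteq X$, which must contain $\xi$ and $\eta$. The pencil of lines through $p$ in that plane joins the two points within the fiber.
\end{proof}

\begin{rem}\label{local}
In the situation of Theorem D, suppose that $t$ is birational. The proof shows that $\Sigma$ is normal at a given $x\in X$ if and only if $X$ is projectively normal and $\mu_{x,2}$ is onto. In particular, normality of $\Sigma$ at a single point of $X$ forces $X$ to be projectively normal.
\end{rem}

\section{Corollaries}

We now deduce the three corollaries. For curves, the task is to show that normality itself forces the hypotheses of Theorem D.

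\begin{proof}[Proof of Corollary A]
The stated conditions are sufficient by Ullery's theorem, or by Theorem D. Assume that $\Sigma$ is normal.

We recall why $t$ is birational. For general $x,y\in X$, the tangent lines span a 3-space, and the chord $\langle x,y\rangle$ is not trisecant. By Terracini's lemma, this 3-space is the tangent space of $\Sigma$ at a general point $p$ of the chord, so it contains every secant line through $p$. Since $r\geq4$, it contains only finitely many secant lines. Hence a general $p$ on the chord has a single preimage.

Let $Z$ be the ramification locus of $t$ over $\Sigma\setminus X$. It has dimension at most two, and by Zariski's main theorem it is covered by curves contracted by $t$. Suppose that there is such an irreducible curve, and let $D\subset\PE$ be the ruled surface over its image in $X^{[2]}$. By Lemma \ref{terracini}, ramification at $(\xi,p)$ depends only on $\xi$. So $D\setminus t^{-1}(X)$ is an irreducible component of $Z$. A contracted curve through a general point of $D$ must then lie in $D$, whence $\dim t(D)\leq1$. This is impossible, because $t(D)$ contains infinitely many lines. Thus $t$ is an isomorphism over $\Sigma\setminus X$.

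It follows that no length three subscheme of $X$ is collinear. Such a subscheme either contains two distinct length two subschemes, contradicting injectivity, or equals $3x$, in which case $t$ ramifies along $\langle2x\rangle$. For a curve, this means that the embedding is 2-jet ample.

By Theorem D, $X$ is projectively normal and each $\L(-2x)$ is normally generated. Having positive degree, $\L(-2x)$ is very ample. So no divisor of degree four with a multiple point is coplanar. Four distinct coplanar points would give two secant lines meeting outside $X$, which we have excluded.
\end{proof}

\begin{proof}[Proof of Corollary B]
If $\Cliff(X)\geq3$, then $\Sigma$ is normal by \cite[Corollary B]{U}. If $\Cliff(X)\leq2$, then $X$ has a $g^1_4$ or is a smooth plane sextic \cite{ELMS}. A divisor in a $g^1_4$ lies in a plane by Riemann--Roch, so in the first case $\Sigma$ is not normal by Corollary A. The canonical model of a plane sextic is its third Veronese re-embedding. Since $6>2\cdot3-1$, the second case follows from Corollary C, which we prove next.
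\end{proof}

For a Veronese re-embedding, the quadratic condition can be read off from the equations of the original variety.

\begin{lem}\label{veronese}
Let $Y\subset\P^m$ be smooth, let $d\geq2$, and let $X=v_d(Y)$, embedded in its span. Assume that $H^1(\I_Y(2d))=0$. Then $\mu_{x,2}$ is surjective if and only if
$$H^0(\I_Y(2d))\to N^*_{Y/\P^m}(2d)\otimes\str_Y/m_x^2$$
is surjective.
\end{lem}

\begin{proof}
Choose affine coordinates $a_1,\dots,a_n,b_1,\dots,b_c$ centered at $x$ in which the tangent space of $Y$ is $\{b=0\}$. In the local ring $(\str,\mathfrak m)$ of $\P^m$ at $x$, put
$$\bb=I_Y+\mathfrak m^2=(b)+(a)^2.$$
Then $N_x$ is the image of the space of polynomials of degree at most $d$ in $\bb$. The ideal $\bb$ is generated by monomials of degree at most $2\leq d$. So products of two such polynomials span the polynomials of degree at most $2d$ in $\bb^2$. On the other hand, $H^0(\L^2\otimes m_x^4)$ is the image of the polynomials of degree at most $2d$ in $I_Y+\mathfrak m^4=I_Y+\bb^2$.

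Since $\mathfrak m^4\subseteq\bb^2$, polynomials of degree at most $2d$ surject onto $\str/\bb^2$. Hence $\mu_{x,2}$ is onto exactly when $H^0(\I_Y(2d))$ surjects onto $(I_Y+\bb^2)/\bb^2$. Using a regular system of parameters that includes generators of $I_Y$, one sees that $I_Y\cap\bb^2=\bb I_Y$. So this quotient is $I_Y/\bb I_Y=N^*_{Y/\P^m}\otimes\str_Y/m_x^2$.
\end{proof}

\begin{proof}[Proof of Corollary C]
The embedding of $X=v_d(Y)$ is 2-jet ample and projectively normal, and $N^*_{Y/\P^m}(2d)=\bigoplus\str_Y(2d-e_i)$. By Lemma \ref{veronese}, condition (2) holds if and only if forms of degree $2d-e_i$ separate 1-jets on $Y$ for each $i$. This means that $e_i\leq2d-1$ for all $i$. For $d\geq3$ the embedding is 3-very ample, and Theorem D gives the result.

Let $d=2$. The Hilbert function of a finite scheme increases strictly until it reaches the length. So a subscheme of length at most four that fails to impose independent conditions on quadrics has length four and lies on a line. Thus two distinct secant lines of $X$ that meet outside $X$ come from a 4-secant line of $Y$. If all $e_i\leq3$, that line lies in $Y$, and its image is a conic. So (3) holds and $\Sigma$ is normal.

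If some $e_i\geq4$, then (2) fails, and it remains to show that $t$ is birational. As $Y$ is not linear, the line $\ell$ joining general points $x,y\in Y$ is not tangent to $Y$ at either of them, and $\ell\cap Y$ is finite. By Lemma \ref{terracini}, $t$ is unramified at $(\{x,y\},p)$ for $p\notin X$. Any other secant line through $p$ comes from one of the finitely many length two subschemes of $\ell\cap Y$. So for general $p$ the fiber of $t$ is a single reduced point.
\end{proof}

Theorem D also shows that the statement in \cite[Theorem 2.2]{V2} cannot be recovered. It asserts that $\Sigma$ is normal if the embedding is 3-very ample (4-very ample in the convention used there), or if it satisfies condition $K_2$, a consequence of property $N_2$. Even the two hypotheses together do not suffice.

\begin{ex}
Let $X\subset\P^7$ be a general complex K3 surface of genus 7, with Picard group generated by $\L$ and $\L^2=12$. By \cite{Kn}, an ample line bundle on a K3 surface is $k$-very ample if its square is at least $4k$ and no curve has degree at most $2k+2$. So $\L$ is 3-very ample. By \cite{Mu}, $X$ is a linear section of the spinor tenfold. The latter is arithmetically Cohen--Macaulay, and its ideal is generated by ten quadrics whose syzygies are generated by sixteen linear ones. Hence $X$ satisfies $N_2$.

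However, $\dim N_x=5$ and $h^0(\L^{\otimes2})=26$, so
$$h^0(\L^{\otimes2}\otimes m_x^4)\geq26-10=16>15=\dim\Sym^2N_x.$$
By Remark \ref{local}, $\Sigma$ fails to be normal at every point of $X$.
\end{ex}

For 3-very ample embeddings, the assumption on 2-jets or on the dimension entered only through Lemma \ref{syz}. This leaves the following case open.

\begin{quest}
Let $X\subset\P^r$ be 3-very ample of dimension $n\geq4$, and suppose that the embedding does not separate 2-jets at $x$. If $\Sigma$ is normal at $x$, must every $\mu_{x,j}$ be surjective?
\end{quest}

\end{document}
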